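\documentclass[aps,prc,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\pbar}{$\rm\overline{p}$}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Antinuclei production in proton-proton and heavy-ion collisions\\
with exact baryon number conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At high beam energies the ratio of antinuclei to nuclei is usually
taken to be the \pbar/p ratio raised to the power of the mass number
$A$. This is a grand canonical relation, whereas nuclei in small
systems require exact baryon number conservation. In this paper we
determine what replaces it in a canonical fireball of any size in
which the number of stopped baryons fluctuates. Let $R_A$ be the
nucleus/antinucleus ratio and $\delta=R_1-1$ the proton excess. We
prove that $R_A\ge 1+A\delta$ for every distribution of stopped
baryons, show that this bound is optimal, and extend it to
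hypernuclei with exact strangeness conservation. For two
independently stopped protons in the baryon canonical ensemble we
prove that the usual power law $(1+\delta)^A$ is an upper bound. At
vanishing strangeness and charge chemical potentials $R_A$ then grows
at most as $\delta^2$, whatever the value of $A$. In this ensemble
the power law holds to about one percent for $A\le4$ at the LHC,
however strong the canonical suppression, but it underestimates the
antihelium/helium ratio at low energies.
\end{abstract}
\maketitle

\section{Introduction}

As the beam energy increases, fewer of the incoming baryons reach
central rapidity, and at the Large Hadron Collider (LHC) matter and
antimatter emerge there in almost the same
amounts~\cite{ALICE10,ALICE13}. Light nuclei magnify the imbalance
which remains. Measurements now extend to antihelium-4 and to
antihypernuclei~\cite{STAR}; a recent review of data and models is
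Ref.~\cite{RRTF}.

The approach to this symmetry was quantified for p+p and heavy-ion
collisions by Cleymans {\it et al.}~\cite{Cleymans11}, following the
heavy-ion analysis of Ref.~\cite{Andronic11}. Denote by $R_A$ the
ratio of a non-strange nucleus with mass number $A$ to its
antinucleus. With baryon number treated grand canonically, and also
in simple coalescence, they obtained
\be
R_A=(1+\delta)^A,\qquad \delta\equiv R_1-1 ,
\label{power}
\ee
and they parametrized the energy dependence of the proton excess
$\delta$ through the baryo-chemical potential.

Equation~(\ref{power}) is still the standard. Antideuteron data in
p+p collisions are compared with it~\cite{ALICE18}. Its extension to
charge and strangeness underlies the most precise determination of
chemical potentials at the LHC~\cite{ALICE24}, where canonical effects
are taken to cancel in antiparticle/particle ratios.

In recent years the strong suppression of nuclei in small systems has
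been described by exact conservation
laws~\cite{Vovchenko18,Sharma23,Andronic26,Castorina26}. These studies
address yields at the LHC, for which the fireball can be taken free
of net baryon number, so that $R_A=1$ by construction. Canonical
fireballs with a fixed non-zero baryon number have been studied for
ordinary hadrons~\cite{Becattini97,Cleymans97,Gorenstein00}. Closest
to our work is Ref.~\cite{Gorenstein00}, which gives antibaryon
yields in closed form together with their small- and large-volume
limits. To our knowledge, no relation between $R_A$ and $\delta$
valid at arbitrary volume has been derived.

In this paper we derive such relations, allowing the number of
stopped baryons to fluctuate from event to event. They contain
neither the temperature nor the volume.

Firstly, we prove for any colliding system that the relative matter
excess of a nucleus or hypernucleus is at least $\delta$ times the
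number of its nucleons, Eq.~(\ref{lower}). No better bound exists.

Secondly, we prove for p+p collisions with independent stopping that
Eq.~(\ref{power}) is an upper bound, Eq.~(\ref{window}), and that for
large $\delta$ its exponent $A$ has to be replaced by at most two,
Eq.~(\ref{quadratic}). These results show to what extent canonical
effects cancel and where the cancellation fails.

Section~\ref{model} defines the ensembles and establishes two
properties of their partition functions. Section~\ref{antibaryons}
treats the ordering of the ratios with strangeness.
Section~\ref{nuclei} contains the bounds for nuclei and hypernuclei,
their relation to coalescence and the resulting predictions. A summary
is given in Section~\ref{summary}.

\section{The statistical thermal model with baryon stopping}
\label{model}

We consider an ideal Boltzmann gas at temperature $T$ whose charges
are conserved in a volume $V$. A species $j$ with mass $m_j$ and
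degeneracy $g_j$ enters through
\be
z_j=\frac{g_jV}{2\pi^2}\,m_j^2\,T\,K_2(m_j/T).
\ee
If the species has charges $q_j$ and the fireball has exactly the
charges $q$, the mean yield is~\cite{canonical,Becattini97}
\be
\langle N_j\rangle=z_j\,Z(q-q_j)/Z(q),
\label{yield}
\ee
where $Z(q)=Z(-q)$ is the canonical partition function.

Nuclei are treated as dilute: their yields follow from
Eq.~(\ref{yield}) but they are omitted from $Z$. As usual in the
canonical model, both members of a produced pair belong to $V$. The
net baryon number is then the number $B\ge0$ of stopped baryons. It
occurs with probabilities $P_B$, of which finitely many are non-zero
and which are otherwise arbitrary. We keep $T$ and $V$ fixed until
Section~\ref{predictions}, and we use two ensembles.

In the {\it baryon canonical ensemble} only $B$ is conserved exactly
and the complete hadron spectrum is included. Unless stated otherwise
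we set $\mu_S=\mu_Q=0$. Up to a constant, the partition function at
baryon number $n$ is the modified Bessel function $F(n)=I_n(2z)$,
where $z$ is the sum of $z_j$ over all baryons.

In the {\it baryon-strangeness canonical ensemble} every event has,
in addition, zero strangeness. Let $z_N$, $z_Y$ and $z_K$ be the sums
of $z_j$ over non-strange baryons, baryons with $S=-1$ and mesons
with $S=-1$. Multi-strange baryons are here treated as dilute, like
nuclei. Writing $\sigma=-S$ and summing over the net number $m$ of
hyperons gives (cf.~Ref.~\cite{Cleymans97})
\be
Z(n,\sigma)=\sum_m I_{n-m}(2z_N)\,I_m(2z_Y)\,I_{\sigma-m}(2z_K).
\label{ZBS}
\ee
In this ensemble we set $F(n)=Z(n,0)$.

Averaging Eq.~(\ref{yield}) over events, the ratio of a species with
baryon number $A$ and $\sigma$ strange quarks to its antiparticle is
\be
R(A,\sigma)=\frac{\sum_B W_B\,Z(A-B,\sigma)}{\sum_B W_B\,Z(A+B,\sigma)},
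\quad W_B=\frac{P_B}{F(B)} .
\label{Rsigma}
\ee
For non-strange species one has in both ensembles
\be
R_A=\frac{\sum_B W_B\,F(A-B)}{\sum_B W_B\,F(A+B)} .
\label{RA}
\ee

The two sequences $F$ have a common structure. Apart from a positive
constant, their generating functions are
\be
\sum_nF(n)\lambda^n=e^{z(\lambda+1/\lambda)}
\prod_k\left[1+d_k(\lambda+1/\lambda)\right],
\label{G}
\ee
with $z>0$, $0\le d_k\le1/2$ and $\sum_kd_k<\infty$. In the baryon
canonical ensemble all $d_k$ vanish. In the other ensemble $z=z_N$,
and the strange hadrons contribute the coefficient of $y^0$ in
\[
\exp[(z_K+z_Y\lambda)y+(z_K+z_Y/\lambda)/y].
\]
This coefficient is $\sum_nX^n/(n!)^2=I_0(2\sqrt X)$, with
\[
X=z_K^2+z_Y^2+z_Kz_Y(\lambda+1/\lambda).
\]
In terms of the positive zeros $j_k$ of the Bessel function $J_0$ one
has $I_0(2\sqrt X)=\prod_k(1+4X/j_k^2)$~\cite{AS}. Hence
Eq.~(\ref{G}) holds with
\be
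d_k=\frac{4z_Kz_Y}{j_k^2+4z_K^2+4z_Y^2}<\frac12 .
\ee

The exponential in Eq.~(\ref{G}) is the limit of
$[1+z(\lambda+1/\lambda)/M]^M$. Thus $F$ is a limit, in the $\ell^1$
norm, of repeated convolutions of three-term sequences $(d,1,d)$ with
$0\le d\le1/2$. This has two consequences.

(i) Each such sequence is log-concave, and convolution preserves
log-concavity~\cite{Karlin}. Since $F$ is positive, the ratio
$F(n+1)/F(n)$ is non-increasing over all integers $n$. In particular
this is true of $I_{n+1}/I_n$.

(ii) Let $u(n)=-u(-n)$ be a bounded sequence. We call it
{\it ordered} if there are no $1\le m<n$ with $u(m)<0<u(n)$. Then
\be
u\ \mbox{ordered}\quad\Longrightarrow\quad F*u\ \mbox{ordered},
\label{signrule}
\ee
where $*$ denotes convolution.

The rule (\ref{signrule}) is a case of the classical
variation-diminishing property of totally positive
kernels~\cite{Karlin,KM}, and it can be verified directly. Being
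ordered is preserved under pointwise limits, so it suffices to treat
one factor,
\[
\tilde u(n)=u(n)+d\,[u(n-1)+u(n+1)],\qquad u(0)=0 .
\]
Define $p_1=1$ and $p_n=1-d^2/p_{n-1}$; by induction $p_n\ge1/2$. On
$n\ge1$ the map splits into two steps,
\begin{align*}
t(n)&=p_n\,u(n)+d\,u(n+1),\\
\tilde u(n)&=t(n)+(d/p_{n-1})\,t(n-1),
\end{align*}
the last term being absent for $n=1$. An ordered sequence is
non-negative up to some index and non-positive beyond it. Each step
combines two neighbours with non-negative weights, so only the one
entry at the boundary has an undetermined sign. Either sign leaves
the sequence ordered.

\section{Production of antibaryons}
\label{antibaryons}

In Ref.~\cite{Cleymans11} the ordering of antibaryon/baryon ratios
with strangeness was traced to the grand canonical factor
$\exp[-2(\mu_B-\sigma\mu_S)/T]$. The ordering survives exact
conservation of $B$ and $S$. For every volume and every $P_B$,
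\be
R(A,\sigma+1)\le R(A,\sigma)\le R(A+1,\sigma+1).
\label{order}
\ee
Replacing a nucleon by a $\Lambda$ thus lowers the matter excess,
while adding a $\Lambda$ raises it.

To see this, fix $\sigma$ and regard the terms of Eq.~(\ref{ZBS}),
divided by their sum, as a probability distribution $\pi_n(m)$. By
property (i),
\[
\frac{\pi_{n+1}(m)}{\pi_n(m)}\propto
\frac{I_{n+1-m}(2z_N)}{I_{n-m}(2z_N)}
\]
is non-decreasing in $m$. For any function $h(m)$, the difference
$\langle h\rangle_{n+1}-\langle h\rangle_n$ is the covariance of $h$
and $\pi_{n+1}/\pi_n$ with respect to $\pi_n$. It is therefore
non-negative if $h$ is non-decreasing. Now
\begin{align}
\frac{Z(n,\sigma+1)}{Z(n,\sigma)}
&=\left\langle\frac{I_{\sigma+1-m}(2z_K)}{I_{\sigma-m}(2z_K)}
\right\rangle_{\!n},\label{f1}\\
\frac{Z(n+1,\sigma+1)}{Z(n,\sigma)}
&=\left\langle\frac{I_{m+1}(2z_Y)}{I_m(2z_Y)}\right\rangle_{\!n}.
\label{f2}
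\end{align}
Using (i) again, the first ratio is non-decreasing in $n$ and the
second is non-increasing.

Call the first ratio $\phi(n)$. When $\sigma$ is raised by one, each
term in the numerator of Eq.~(\ref{Rsigma}) is multiplied by
$\phi(A-B)\le\phi(A)$, and each term in the denominator by
$\phi(A+B)\ge\phi(A)$. This gives the left inequality of
Eq.~(\ref{order}). The same argument with Eq.~(\ref{f2}) gives the
right one.

The ratio $R_1=1+\delta$ is common to all non-strange baryons and is
not changed by their decays into nucleons. By Eq.~(\ref{order}),
feed-down from hyperons can only reduce the observed proton excess.
The lower bounds below therefore remain true if $\delta$ is read off
from uncorrected data. The upper bounds require the corrected value.

For the energy dependence in p+p collisions we take
$1+\delta=\exp(2\mu_B/T)$ with the parametrization of
Ref.~\cite{Cleymans11},
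\be
\mu_B=\frac{0.4\ {\rm GeV}}{1+0.1599\,\sqrt s/{\rm GeV}},
\label{muB}
\ee
and with the temperature $T(\sqrt s)$ used there. Here it serves only
as an interpolation of the measured \pbar/p ratios.

\section{Production of (anti)nuclei and (anti)hypernuclei}
\label{nuclei}

\subsection{Arbitrary colliding systems}

In both ensembles, for every volume and every $P_B$, the excess per
nucleon $(R_A-1)/A$ is non-negative and non-decreasing in $A$. In
particular $R_A\ge1+A\delta$. Repeated use of Eq.~(\ref{order}) then
gives, for exact strangeness conservation and $0\le\sigma\le A$,
\be
1+(A-\sigma)\,\delta\le R_{A-\sigma}\le R(A,\sigma)\le R_A .
\label{lower}
\ee
For example, the hypertriton ratio lies between those of the deuteron
and of $^3$He.

To prove the monotonicity we introduce, for $A\ge1$,
\[
\Delta_B(A)=F(A-B)-F(A+B).
\]
One has $\Delta_0=0$. For $B\ge1$ one has $\Delta_B=F*e_B$, where
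$e_B(\pm B)=\pm1$ and $e_B$ vanishes elsewhere. If an odd sequence is
non-negative on $n\ge1$, convolution with $(d,1,d)$ does not decrease
these entries. Hence $\Delta_B\ge0$. Also $\Delta_1>0$, because the
exponential in Eq.~(\ref{G}) alone gives
\be
I_{A-1}(2z)-I_{A+1}(2z)=\frac Az\,I_A(2z)>0 .
\label{recurrence}
\ee
Equation~(\ref{RA}) can now be written as
\be
\frac{R_A-1}{A}=\frac{\Delta_1(A)}{A\,F(A)}\;
\frac{\sum_BW_B\,\Delta_B(A)/\Delta_1(A)}{\sum_BW_B\,F(A+B)/F(A)} .
\label{three}
\ee
We examine its three parts in turn.

(a) The sum in the denominator is non-increasing in $A$. Indeed,
$F(A+B)/F(A)$ is a product of $B$ ratios of neighbouring terms, each
non-increasing by property (i).

(b) Each ratio $\Delta_B/\Delta_1$ is non-decreasing in $A$. This is
trivial for $B\le1$. For $B\ge2$ the sequence $\theta e_1-e_B$ is
ordered for every real $\theta$, and by Eq.~(\ref{signrule}) so is
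$\theta\Delta_1-\Delta_B$. If the ratio were larger at some $A$ than
at a later one, a value of $\theta$ between the two would give a
negative entry followed by a positive one.

(c) The prefactor is non-decreasing in $A$. Applying
$\lambda\,\partial/\partial\lambda$ to Eq.~(\ref{G}) gives
\be
A\,F(A)=z\,\Delta_1(A)+\sum_kd_k\,\Delta_1^{(k)}(A),
\label{sumrule}
\ee
where the superscript indicates that the $k$th factor has been
removed from Eq.~(\ref{G}). That factor maps $e_1$ to $e_1+d_ke_2$,
so
\[
\Delta_1=\Delta_1^{(k)}+d_k\,\Delta_2^{(k)} .
\]
The sequence $F^{(k)}$ is again of the form (\ref{G}), and (b) applies
to it. Therefore $\Delta_1^{(k)}/\Delta_1$ is non-increasing in $A$.
By Eq.~(\ref{sumrule}), so is $AF(A)/\Delta_1(A)$.

Together, (a)--(c) prove the monotonicity and Eq.~(\ref{lower}).

The bound is reached in small fireballs. For $V\to0$ at fixed $T$,
the state with the fewest particles dominates Eq.~(\ref{ZBS}),
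\[
Z(n,\sigma)\simeq\frac{z_N^{n-\sigma}\,z_Y^\sigma}{(n-\sigma)!\,\sigma!},
\qquad 0\le\sigma\le n,
\]
while $Z(n,\sigma)=O(V^\sigma)$ for $n<\sigma$. Choose
$W_B\propto x_Bz_N^B/B!$ with fixed $x_B\ge0$ and $x_0=1$. Only $B=0$
survives in the denominator of Eq.~(\ref{Rsigma}), and only
$B\le A-\sigma$ in the numerator, so that
\be
R(A,\sigma)\to\sum_{B=0}^{A-\sigma}\binom{A-\sigma}{B}x_B,
\qquad \delta\to x_1 .
\label{small}
\ee
The same limit, with $\sigma=0$ and $z$ in place of $z_N$, holds in
the baryon canonical ensemble.

If at most one baryon is stopped, Eq.~(\ref{small}) gives
$1+(A-\sigma)\delta$ for all species at once and for any $\delta$.
The bound (\ref{lower}) is thus optimal. Since $x_2$ is arbitrary, no
upper bound on $R_2$ in terms of $\delta$ alone exists without
information on the stopping.

For strange particles, canonical effects need not cancel even at
first order in $\delta$. To this order the grand canonical excess is
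$(A-\sigma\mu_S/\mu_B)\delta$, where strangeness neutrality fixes
$\mu_S/\mu_B=z_Y/(z_K+z_Y)<1$. This differs from the value
$(A-\sigma)\delta$ just found.

\subsection{Proton-proton collisions}

In p+p collisions $B\le2$, and the ratios can be given in closed
form. We work in the baryon canonical ensemble and set
\[
a=W_0,\quad b=\frac{W_1}{z},\quad c=\frac{W_2}{z^2},\quad
\nu_A=z\,\frac{I_{A+1}}{I_A},
\]
with all Bessel functions taken at $2z$. In a fireball of baryon
number $A$, the $k$th factorial moments of the numbers $N$ of baryons
and $\overline N$ of antibaryons are $z^kI_{A-k}/I_A$ and
$z^kI_{A+k}/I_A$. Equation~(\ref{RA}) therefore reads
\be
R_A=\frac{\langle a+bN+cN(N-1)\rangle}
{\langle a+b\overline N+c\overline N(\overline N-1)\rangle}.
\label{moments}
\ee
Inserting $N=\overline N+A$ gives
\begin{align}
R_A&=1+\frac{A\,(b+2c\,\nu_A)+A(A-1)\,c}{D_A},\label{closed}\\
D_A&=a+b\,\nu_A+c\,\nu_A\nu_{A+1}.\nonumber
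\end{align}
By property (i), $\nu_k$ is non-increasing in $k$.
Equation~(\ref{recurrence}) then shows that
\be
(k+1)\,\nu_k=z^2-\nu_k\nu_{k+1}\quad\mbox{is non-decreasing.}
\label{nu}
\ee

Suppose that the two protons are stopped independently, with
probabilities $\epsilon_1$ and $\epsilon_2$. Then
$P_1^2-4P_0P_2=(\epsilon_1-\epsilon_2)^2$, so that
\be
P_1^2\ge4P_0P_2 .
\label{indep}
\ee
Only this inequality will be used. Equation~(\ref{nu}) gives
$\nu_0\le2\nu_1$, i.e.~$I_1^2\le2I_0I_2$, and hence
\be
W_1^2\ge2W_0W_2,\qquad b^2\ge2ac .
\label{Wcond}
\ee

Under this condition $R_A^{1/A}$ is non-increasing in $A$. With the
result of the previous subsection this gives, for every volume,
\be
1+A\delta\le R_A\le(1+\delta)^A .
\label{window}
\ee

For the proof, fix $\xi>1$ and define for all integers $A$
\[
H(A)=\xi^{-A}\sum_BW_B\,I_{A-B}(2z).
\]
For $A\ge1$ the difference $H(A)-H(-A)$ has the sign of
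$R_A^{1/A}-\xi^2$. As all $R_A\ge1$, it suffices to show that this
difference is ordered for every $\xi>1$.

With $\gamma=z(\xi-1/\xi)>0$, the generating function of $H$
factorizes as
\[
e^{(z/\xi)(\lambda+1/\lambda)}\times
e^{\gamma/\lambda}\sum_BW_B(\lambda/\xi)^B .
\]
The first factor is of the form (\ref{G}). The second has the
coefficients
\[
v(k)=\gamma^{-k}\sum_{B\ge k}\frac{w_B}{(B-k)!},\qquad
w_B=W_B(\gamma/\xi)^B .
\]
By Eq.~(\ref{signrule}) we need only show that $u(k)=v(k)-v(-k)$ is
ordered.

Since $v(k)=0$ for $k\ge3$, this can fail only if $u(1)<0<u(2)$,
where
\begin{align*}
u(1)&=\frac{w_1+w_2}{\gamma}
-\gamma\left(w_0+\frac{w_1}2+\frac{w_2}6\right),\\
u(2)&=\frac{w_2}{\gamma^2}
-\gamma^2\left(\frac{w_0}2+\frac{w_1}6+\frac{w_2}{24}\right).
\end{align*}
Eliminating $\gamma$, these two inequalities would make the following
expression negative:
\begin{align}
&(w_1+w_2)^2\left(\frac{w_0}2+\frac{w_1}6+\frac{w_2}{24}\right)
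-w_2\left(w_0+\frac{w_1}2+\frac{w_2}6\right)^2\nonumber\\
&\quad=\frac{w_0}{2}\,(w_1^2-2w_0w_2)+\frac{w_0w_2^2}6
+\frac{w_1^3}6\nonumber\\
&\qquad+\frac{w_1^2w_2}8+\frac{w_1w_2^2}{12}+\frac{w_2^3}{72}.
\end{align}
By Eq.~(\ref{Wcond}) every term on the right is non-negative. This
proves Eq.~(\ref{window}).

The same bounds hold for a fireball with any fixed $B$, as used for
nuclear collisions. There $v(k)=0$ for $k>B$, and for $1\le k\le B$
\[
\frac{v(k)}{v(-k)}=\prod_{i=1}^k\frac{(B+i)(B-i+1)}{\gamma^2}.
\]
The factors decrease with $i$. Once the product is below unity it
stays there, so $u$ is again ordered.

The constant 4 in Eq.~(\ref{indep}) cannot be lowered. In the limit
(\ref{small}) one has $P_1^2/(4P_0P_2)\to\delta^2/x_2$ and
$R_2\to1+2\delta+x_2$, which violates Eq.~(\ref{window}) whenever
$x_2>\delta^2$. At mid-rapidity $\epsilon_1=\epsilon_2$, so
$x_2=\delta^2$ and
\be
R_A\to1+A\delta+\frac{A(A-1)}2\,\delta^2\qquad(V\to0).
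\label{truncated}
\ee
The binomial expansion of Eq.~(\ref{power}) is cut off at second
order, because only two baryons are available to be stopped.

The growth with $\delta$ is at most quadratic at any volume. For
$A\ge3$, Eq.~(\ref{indep}) implies
\be
R_A\le1+\frac{A(A+1)}2\,\delta
+\frac{(A-1)A(A+1)(A+2)}{36}\,\delta^2 .
\label{quadratic}
\ee
For $^3$He the right side is $1+6\delta+10\delta^2/3$, and for $^4$He
it is $1+10\delta+10\delta^2$. Both lie below the power law for
$\delta\ge2$. For \pbar/p $\le1/3$, no choice of $T$ and $V$ can
therefore reproduce Eq.~(\ref{power}) for helium.

We derive Eq.~(\ref{quadratic}) by bounding the two terms of
Eq.~(\ref{closed}) separately, using $\delta=(b+2c\nu_1)/D_1$. Let
$L=(A+1)/2$. For the first term we need
\be
(b+2c\nu_A)\,D_1\le L\,(b+2c\nu_1)\,D_A .
\label{first}
\ee
We have $\nu_A\le\nu_1$, and Eq.~(\ref{nu}) gives $\nu_1\le L\nu_A$
and $\nu_2\le L\nu_{A+1}$. These relations settle the comparison of
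the coefficients of $ab$, $ac$, $b^2$ and $c^2$. The coefficient of
$bc$ requires
\[
\nu_1\nu_2\le L\nu_A\nu_{A+1}+2(L-1)\nu_1\nu_A ,
\]
which follows from
\begin{align*}
\nu_1\nu_2&\le\nu_A\nu_2+(L-1)\nu_A\nu_2\\
&\le L\nu_A\nu_{A+1}+(L-1)\nu_A\nu_1 .
\end{align*}

For the second term let $\beta=(A+1)(A+2)/36$. By Eq.~(\ref{nu}),
$\nu_2^2\le4\beta\,\nu_A\nu_{A+1}$. The Cauchy-Schwarz inequality and
Eq.~(\ref{Wcond}) then give
\begin{align*}
\frac{c\,D_1^2}{D_A}
&\le c\left[a+b\,\frac{\nu_1^2}{\nu_A}
+c\,\frac{\nu_1^2\nu_2^2}{\nu_A\nu_{A+1}}\right]\\
&\le\frac{b^2}2+L\,bc\,\nu_1+4\beta\,c^2\nu_1^2
\le\beta\,(b+2c\nu_1)^2 .
\end{align*}
The last step uses $\beta\ge1/2$ and $4\beta\ge L$, both true for
$A\ge3$. Thus $c/D_A\le\beta\delta^2$, and Eq.~(\ref{quadratic})
follows.

The coefficient of $\delta^2$ is optimal: for $P_2=1$ and $z\to0$ one
has $\delta\simeq6/z^2$ and
$R_A\simeq(A-1)A(A+1)(A+2)/z^4$. If only one proton can be stopped,
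then $c=0$ and the quadratic term may be dropped.

Equation~(\ref{closed}) also extends to exact conservation of $B$,
$Q$ and $S$ with the complete hadron spectrum, provided the stopping
is blind to flavour. By this we mean that the probability $P(q)$ of
the fireball charges satisfies
\[
\frac{P(q)}{Z(q)}=a\,\delta_{q,0}+b\sum_jz_j\,\delta_{q,q_j}
+c\sum_{j,l}z_jz_l\,\delta_{q,q_j+q_l},
\]
with Kronecker symbols and sums over all baryons. Averaging
Eq.~(\ref{yield}) leads again to Eq.~(\ref{moments}), now for a
fireball carrying all three charges of the nucleus. Hence
Eq.~(\ref{closed}) holds with $\nu_A$ and $\nu_A\nu_{A+1}$ replaced by
the first two factorial moments of $\overline N$ in that fireball. For
$b\to0$ with $c=O(b^2)$ at fixed volume, the ratio is again
$1+A\delta+O(\delta^2)$.

\subsection{Comparison with coalescence}

It was noted in Ref.~\cite{Cleymans11} that antinucleus/nucleus ratios
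do not distinguish thermal production from coalescence. This remains
true in a canonical fireball. In the Boltzmann gas, the mean number of
$A$-tuples of baryons in given momentum states is the product of their
Boltzmann factors times $Z(q-q')/Z(q)$, where $q'$ is their total
charge. The latter factor is the one in Eq.~(\ref{yield}).

Suppose the coalescence probability is the same for matter and
antimatter and does not depend on $B$, and neglect decays which change
the strangeness of a baryon. The probability, including the wave
function of the nucleus, then cancels in the ratio, and one recovers
Eqs.~(\ref{Rsigma}) and (\ref{RA}). The bounds therefore apply to both
mechanisms. The usual coalescence rule fails because the mean number
of $A$-tuples is not a product of mean yields.

\subsection{Predictions from SPS to LHC energies}
\label{predictions}

Two extensions are needed before the bounds are applied to data. The
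first is a strangeness chemical potential $\mu_S\ge0$ in the baryon
canonical ensemble. The baryon and antibaryon sums become
$z_\pm=\sum_jz_je^{\mp\sigma_j\mu_S/T}$, and the partition function is
$(z_+/z_-)^{n/2}I_n(2z)$ with $z=\sqrt{z_+z_-}$. The ratios are then
\be
\kappa^A\,e^{-2\sigma\mu_S/T}\,R_A,\qquad\kappa=z_-/z_+\ge1,
\label{kappa}
\ee
with $R_A$ from Eq.~(\ref{RA}). For non-strange nuclei,
Eq.~(\ref{window}) remains valid for these ratios in terms of the full
proton excess $\kappa(1+\delta)-1$. The upper bound is immediate, and
the lower one follows from
\begin{align*}
\kappa^A(1+A\delta)&\ge[1+A(\kappa-1)](1+A\delta)\\
&\ge1+A[\kappa(1+\delta)-1].
\end{align*}
Equation~(\ref{quadratic}) constrains only the factor $R_A$.

The second extension concerns volume fluctuations. The ratio in a
mixed sample is the average of the ratios at fixed volume, weighted
with the antinucleus yield. If the assumptions hold at each volume,
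the lower bounds apply with the smallest $\delta$ in the sample and
the upper bounds with the largest. In p+p collisions at the LHC the
\pbar/p ratio is independent of multiplicity within
errors~\cite{ALICE13}.

\begin{table*}
\caption{Antinucleus/nucleus ratios $1/R_A$ in p+p collisions in the
baryon canonical ensemble with $\mu_S=\mu_Q=0$, for $\delta$ from
Eq.~(\ref{muB}). The allowed range follows from Eqs.~(\ref{window})
and (\ref{quadratic}) and holds for every volume. The last two columns
are Eqs.~(\ref{truncated}) and (\ref{closed}) for
$\epsilon_1=\epsilon_2$. For $z=1$ one has
$\nu_1,\ldots,\nu_5=0.4331$, 0.3088, 0.2385, 0.1937, 0.1629. With the
normalization $a=1$ one has $c=0.4028\,b^2$, and $b=4.379$, 0.7151,
0.1596, 0.0339 at the four energies.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\sqrt s$ (GeV) & \pbar/p & Nucleus & Power law & Allowed range &
$z\to0$ & $z=1$\\
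\hline
17.3 & 0.262 & d      & 0.0686 & 0.0686--0.151 & 0.0686 & 0.0797\\
     &       & $^3$He & 0.0180 & 0.0225--0.106 & 0.0301 & 0.0329\\
     &       & $^4$He & 0.0047 & 0.0092--0.082 & 0.0167 & 0.0168\\
53   & 0.599 & d      & 0.359  & 0.359--0.428  & 0.359  & 0.371\\
     &       & $^3$He & 0.215  & 0.215--0.333  & 0.230  & 0.243\\
     &       & $^4$He & 0.129  & 0.129--0.272  & 0.157  & 0.168\\
200  & 0.864 & d      & 0.746  & 0.746--0.761  & 0.746  & 0.749\\
     &       & $^3$He & 0.645  & 0.645--0.679  & 0.647  & 0.652\\
     &       & $^4$He & 0.557  & 0.557--0.614  & 0.562  & 0.570\\
900  & 0.967 & d      & 0.936  & 0.936--0.937  & 0.936  & 0.936\\
     &       & $^3$He & 0.905  & 0.905--0.908  & 0.905  & 0.906\\
     &       & $^4$He & 0.875  & 0.875--0.881  & 0.876  & 0.876\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{table} compares the canonical results with the power law.
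It shows three regimes.

(i) At the LHC the two sides of Eq.~(\ref{window}) nearly coincide,
since they differ by $A(A-1)\delta^2/2$ at leading order. The measured
central values \pbar/p $=0.957$ at 0.9 TeV and 0.991 at
7 TeV~\cite{ALICE10} leave a range for $^4$He of about 1\% and 0.05\%.
This explains why the measured antideuteron/deuteron ratio can agree
with (\pbar/p)$^2$~\cite{ALICE18} although the yields themselves are
far from grand canonical.

(ii) At RHIC and ISR energies the corrections become noticeable. For
$^4$He at $z=1$ they are 2\% at 200 GeV and 30\% at 53 GeV.

(iii) At the top SPS energy the anti-$^4$He/$^4$He ratio exceeds the
power law by a factor of at least 1.9 for every volume. The factor is
about 3.6 in the two cases shown. Energy-momentum conservation, which
is not part of the model, will also matter for antihelium at this
energy, so these entries isolate the effect of baryon number
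conservation.

Nuclei also probe whether the two protons are stopped independently,
a question relevant to baryon junction transport~\cite{Kharzeev}. Let
$f=2P_2/(P_1+2P_2)=2c\nu_1/(b+2c\nu_1)$ be the fraction of the net
baryon number delivered in pairs. For $\delta\to0$ at fixed $z$ and
$f$, Eq.~(\ref{closed}) gives
\be
\frac{R_A-1}{A\delta}\to
1+f\left(\frac{2\nu_A+A-1}{2\nu_1}-1\right).
\ee
For deuterons at $z=1$ this equals $1+0.87f$. Independent stopping has
$f\to0$, whereas correlated stopping changes the deuteron excess
already at first order in $\delta$.

\section{Summary}
\label{summary}

We have derived relations between antinucleus/nucleus ratios and the
\pbar/p ratio which hold in a canonical fireball of any size with a
fluctuating number of stopped baryons. With exact conservation of
baryon number and strangeness, the matter excess of a nucleus or
hypernucleus is at least the proton excess times its number of
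nucleons, and this bound is optimal. The ordering of the ratios with
strangeness holds at every volume.

For independent stopping in p+p collisions, and for any fixed baryon
number, the grand canonical power law is an upper bound on $R_A$. The
two bounds together fix the ratios at the LHC without knowledge of the
temperature or the correlation volume. In p+p collisions with
$\mu_S=\mu_Q=0$ the ratio $R_A$ grows at most quadratically with the
proton excess, so the power law fails for helium at low energies. The
results apply to thermal production and to coalescence from a thermal
source.

The upper bounds have been established in the baryon canonical
ensemble only. With exact strangeness conservation we have treated
multi-strange baryons as dilute, and exact charge conservation has
been included only for flavour-blind stopping. Annihilation after
freeze-out has been neglected. A test of the deviations from the power
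law calls for antinuclei data in p+p collisions at RHIC energies and
below.

\end{document}
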